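# On the Complexity of Horn Formulae with Universally Quantified Boolean Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hannula, Kontinen, Lück and Virtema classified the Horn and Krom fragments of second-order Boolean logic up to three cases. In each of these the matrix is Horn, the outermost function quantifiers are universal, and every function variable has one fixed tuple of arguments. They conjectured that the most basic case is P-complete. We show that all three cases are coNEXP-complete, which refutes the conjecture and completes the classification. We then sharpen this result in two directions. First, three universal functions already give coNEXP-hardness, whereas with two the problem is P-complete. Second, we replace Horn clauses by an arbitrary finite Boolean constraint language and prove a trichotomy: the basic case is in NL, coNP-complete, or coNEXP-complete.

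## 1 Introduction

Quantification over Boolean functions gives compact descriptions of exponential-time computation. The best-known example is the *dependency quantified Boolean formula problem* (DQBF), which is NEXP-complete [14]. Its instances can be written as
$$\exists f_1\cdots\exists f_n\,\forall x_1\cdots\forall x_m\;\theta,$$
where each $f_i$ is always applied to the same tuple of propositions. Letting the function quantifiers alternate leads to *second-order Boolean logic*. Its prefix classes $\Sigma_k$ and $\Pi_k$ are complete for the levels of the exponential hierarchy [12, 13].

Restricting the matrix $\theta$ can change the complexity drastically. Bubeck and Kleine Büning [4] proved that DQBF with a Horn matrix is solvable in polynomial time. Hannula, Kontinen, Lück and Virtema [11] studied Horn and Krom matrices for all prefix classes, combined with two conditions on terms: *simpleness* (no nesting of proper functions) and *uniqueness* (one argument tuple per function). Their classification leaves three entries open:

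- simple unique Horn $\Pi_1$;
- unique Horn $\Pi_1$;
- simple unique Horn $\Pi_2$.

The first is Horn DQBF with the quantifiers reversed. They placed it between NL and coNEXP and conjectured that it is P-complete.

The closest later work bounds the number of functions. Fung and Tan [7] showed that DQBF is PSPACE-complete with two functions and NEXP-complete with three. Cheng, Fung, Jiang, Slivovsky and Tan [5] obtained the same for DNF matrices, even with disjoint argument tuples. After negation, these are results on simple unique $\Pi_1$ with an arbitrary CNF matrix, and they do not cover Horn matrices. In a related setting, Bridoux, Durbec, Perrot and Richard [3] showed that it is NEXP-complete to decide whether a signed digraph is the interaction graph of a Boolean network without fixed points.

We prove that all three open fragments are coNEXP-complete. Since $\mathrm P\neq\mathrm{coNEXP}$, this refutes the conjecture unconditionally. Next, we determine how many functions are needed. Three suffice, which strengthens the three-function lower bounds of [5, 7] to Horn matrices. With two functions, the Horn condition lowers the complexity from PSPACE to P. Finally, we classify simple unique $\Pi_1$ over every finite Boolean constraint language, in the manner of Schaefer [16]. Table 1 collects the results.

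| Fragment | Further restriction | Complexity | Reference |
|---|---|---|---|
| Simple unique Horn $\Pi_1$ | none (open in [11]) | coNEXP | Theorem 12 |
| Unique Horn $\Pi_1$ | none (open in [11]) | coNEXP | Theorem 12 |
| Simple unique Horn $\Pi_2$ | none (open in [11]) | coNEXP | Theorem 12 |
| Simple unique Horn $\Pi_1$ | at most two proper functions | P | Theorem 6 |
| | three functions | coNEXP | Theorem 14 |
| | arity at most $r$, for fixed $r\ge1$ | $\Pi_2^{\mathrm P}$ | Corollary 13 |
| Simple unique $\Pi_1$ over $\Gamma$ | $\Gamma$ Krom, $\mathrm{IHS}^-$ or $\mathrm{IHS}^+$ | in NL | [11], Theorem 7 |
| | any other affine $\Gamma$ | coNP | Theorem 21 |
| | all remaining $\Gamma$ | coNEXP | Theorem 21 |

**Table 1.** Complexity of the truth problem. Apart from "in NL", each entry states completeness under logspace reductions.

## 2 Second-order Boolean formulae with uniqueness

### 2.1 Syntax and semantics

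We use the notation of [11]. A variable of arity $r$ ranges over the functions $\{0,1\}^r\to\{0,1\}$. It is a *proposition* if $r=0$ and a *proper* function variable otherwise. *Terms* are built from variables by application, and a *literal* is a possibly negated term. A CNF is *Horn* if no clause has two positive literals, and *Krom* if no clause has more than two literals.

All quantified formulae whose truth we decide are closed. The prefix classes we need are
$$\Sigma_1:\ \exists\vec f\,\forall\vec x\,\theta,\qquad \Pi_1:\ \forall\vec f\,\exists\vec x\,\theta,\qquad \Pi_2:\ \forall\vec f\,\exists\vec g\,\forall\vec x\,\theta .$$
Here $\vec f$ and $\vec g$ contain variables of any arity, $\vec x$ contains propositions, and the *matrix* $\theta$ is quantifier-free.

A formula is *simple* if all arguments in it are propositions. It is *unique* if any two occurrences of a function variable have the same arguments. The superscripts $\mathsf s,\mathsf u,\mathsf h,\mathsf k$ restrict a class to its simple, unique, Horn and Krom formulae, respectively. All reductions are logspace reductions.

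### 2.2 Known complexity results

**Theorem 1.**

1. Truth of $\Pi_1$-formulae is in coNEXP [12, 13], and so is truth of $\Pi_2^{\mathsf{sh}}$-formulae [11].
2. Truth of $\Sigma_1^{\mathsf{us}}$-formulae is NEXP-complete [10, 14]. By negation, truth of $\Pi_1^{\mathsf{us}}$-formulae is coNEXP-complete.
3. Truth of quantified Horn formulae without proper function variables is P-complete (see [4]).
4. Truth of $\Pi_1^{\mathsf{usk}}$-formulae is in NL [11].

### 2.3 Formulae as relations

A formula $\forall f_1\cdots\forall f_n\exists\vec x\,\theta\in\Pi_1^{\mathsf{us}}$ is in *standard form* if the argument tuples $\vec x_1,\dots,\vec x_n$ of $f_1,\dots,f_n$ are pairwise disjoint, repetition-free tuples of existential propositions. We abbreviate the term $f_i(\vec x_i)$ by $y_i$.

**Proposition 2.** *Every $\Pi_1^{\mathsf u}$-formula can be brought into standard form in logspace, without changing its truth value or its universal variables. The translation only replaces terms and adds equivalences between terms.*

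*Proof.* Give each $f_i$ a tuple $\vec x_i$ of fresh existential propositions. For an old term $t$, let $t^*$ be $y_j$ if the outermost variable of $t$ is $f_j$, and let $t^*=t$ if $t$ is an existential proposition. Replace each outermost term $t$ by $t^*$. Add $x_{i,k}\leftrightarrow t^*$ whenever $t$ was the $k$th argument of $f_i$. By induction on terms, these equivalences hold exactly if each $x_{i,k}$ has the value of the argument it replaces. ∎

We can regard a matrix in standard form as a propositional formula in $\vec x$ and $\vec y$. A *model* of $\theta$ is a satisfying assignment in this sense.

**Definition 3.** For $\varphi$ in standard form, $R_\varphi$ is the set of tuples $(a_1,\dots,a_n;b_1,\dots,b_n)$ such that $\theta$ has a model with $\vec x_i=a_i$ and $y_i=b_i$ for all $i$. We call $a_i$ the *input* and $b_i$ the *value* at *position* $i$. A tuple *agrees* with functions $\vec F=(F_1,\dots,F_n)$ if $F_i(a_i)=b_i$ for all $i$. The functions *avoid* a relation $R$ if no tuple of $R$ agrees with them.

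Thus $\varphi$ is false if and only if $R_\varphi$ is avoidable.

Bit vectors are ordered componentwise, and their *meet* $\wedge$ is componentwise conjunction. A *Horn definition* of a relation is a propositional Horn formula whose models project onto that relation. The models of a Horn formula are closed under meets. Hence so is every relation with a Horn definition, and in particular $R_\varphi$ for Horn $\varphi$.

**Lemma 4.** *Let $\vec c$ be a tuple of inputs such that $(\vec a;\vec b)\in R$ implies $(\vec a\wedge\vec c;\vec b)\in R'$. If $R$ is unavoidable, then so is $R'$.*

*Proof.* If $\vec F$ avoids $R'$, then the functions $a\mapsto F_i(a\wedge c_i)$ avoid $R$. ∎

Finally, the *dual* of a $\Pi_1^{\mathsf{us}}$-formula is obtained by negating every outermost term in its matrix. It has the same truth value as the original formula. Indeed, if we complement the existential propositions and replace each $F_i$ by $a\mapsto\neg F_i(\neg a)$, then the value of every term is complemented.

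## 3 A P-complete Horn fragment

We begin with two functions. Here closure under meets implies that unavoidability is witnessed by at most six tuples.

For a relation $R$ with two positions, put $R_{de}=\{(a,b):(a,b;d,e)\in R\}$. Consider the following conditions.

- **(A)** There are $(a,b)\in R_{11}$ and $(a,b')\in R_{01}$ such that $(a,b')\in R_{00}$, or $(a',b')\in R_{10}$ for some $a'$.
- **(B)** Condition (A) holds after the two positions are exchanged.

**Lemma 5.** *A meet-closed relation $R$ with two positions is unavoidable if and only if (A) and (B) hold.*

*Proof.* If $R_{11}$ is empty, then (A) fails and the constant functions $1$ avoid $R$. Otherwise, let $(a^*,b^*)$ be the least element of $R_{11}$. Taking the meet with $(a^*,b^*)$ maps every $R_{de}$ into itself.

Suppose that (A) and (B) hold and that $(F,G)$ avoids $R$. Then $F(a^*)=0$ or $G(b^*)=0$, and by symmetry we assume the former. Meet the pairs witnessing (A) with $(a^*,b^*)$. This gives witnesses with $a=a^*$ and, in the second alternative, $a'\le a^*$. Since $(a^*,b')\in R_{01}$, we have $G(b')=0$. This excludes $(a^*,b')\in R_{00}$, so $(a',b')\in R_{10}$. The meet with $(a^*,b')\in R_{01}$ shows that also $(a',b')\in R_{00}$. Hence $(a',b';F(a'),0)$ lies in $R$ and agrees with $(F,G)$, a contradiction.

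For the converse, suppose by symmetry that (A) fails. Define $F$ and $G$ by
$$F(a)=0\iff (a,b)\in R_{11}\text{ for some }b,$$
$$G(b')=0\iff (a,b')\in R_{01}\text{ for some }a\text{ with }F(a)=0.$$
By definition, no tuple of $R$ with values $11$ or $01$ agrees with $(F,G)$. An agreeing tuple with values $10$ would establish (A).

Finally, let $(a',b')\in R_{00}$ with $F(a')=G(b')=0$. Choose $a$ with $F(a)=0$ and $(a,b')\in R_{01}$. Since $a,a'\ge a^*$, we obtain $(a^*,b'\wedge b^*)\in R_{01}\cap R_{00}$, which again establishes (A). So $(F,G)$ avoids $R$. ∎

**Theorem 6.** *Truth of $\Pi_1^{\mathsf{uh}}$-formulae with at most two proper function variables, and any number of universal propositions, is P-complete. The same holds for $\Pi_1^{\mathsf{ush}}$.*

*Proof.* Hardness is inherited from Horn satisfiability. For membership, add dummy functions if necessary and write the input in standard form as $\varphi=\forall\vec u\,\forall f_1\forall f_2\exists\vec x\,\theta$, where $\vec u$ consists of propositions. We claim that $\varphi$ is true if and only if

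1. $\forall\vec u\,\exists\vec x\,\theta$ is true when $y_1$ and $y_2$ are replaced by $1$, and
2. $\forall f_1\forall f_2\exists\vec x\,\theta$ is true when all of $\vec u$ are replaced by $1$.

Both conditions are clearly necessary. For sufficiency, fix a value $\vec d$ of $\vec u$. By (1), there is a model $M$ with $\vec u=\vec d$ and $y_1=y_2=1$. The meet with $M$ turns any model with $\vec u=\vec 1$ into a model with $\vec u=\vec d$, and it preserves $y_1$ and $y_2$. By (2) and Lemma 4, the formula holds for $\vec u=\vec d$.

Condition (1) is in P by Theorem 1(3). For (2) we apply Lemma 5. Each alternative in (A) or (B) asks for a common model of three copies of $\theta$, with some variables identified or fixed. So four Horn satisfiability tests suffice. ∎

## 4 Further upper bounds

Two other kinds of matrix admit better upper bounds than coNEXP, regardless of the number of functions. Section 5.3 will show that, together with Krom matrices, they account for all such constraint languages.

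A CNF is $\mathrm{IHS}^-$ (*implicative hitting set*) if every clause has the form $t$, $t\to t'$, or $\neg t_1\vee\dots\vee\neg t_k$. The duals of these CNFs are called $\mathrm{IHS}^+$.

**Theorem 7.** *Truth of $\Pi_1^{\mathsf{us}}$-formulae with an $\mathrm{IHS}^-$ or $\mathrm{IHS}^+$ matrix is in NL.*

*Proof.* By duality, we may assume that $\varphi$ is in standard form with an $\mathrm{IHS}^-$ matrix $\theta$. Delete the purely negative clauses to obtain $\varphi_0$, with matrix $\theta_0$. If $\varphi$ is true, then $\varphi_0$ is true and $\theta$ has a model $M$ with $\vec y=\vec1$.

Conversely, assume these two conditions. The meet of $M$ with any model of $\theta_0$ satisfies $\theta_0$. It also satisfies the negative clauses, since it lies below $M$. Hence $\varphi$ is true by Lemma 4.

Truth of $\varphi_0$ is in NL by Theorem 1(4). The model $M$ exists exactly if every negative clause contains a term that cannot be reached, along implications, from a positive unit clause or from some $y_i$. This test is in NL because NL is closed under complement. ∎

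A matrix is *affine* if it is a system of linear equations over $\mathbb F_2$. The next lemma shows that a false formula of this kind can always be refuted by affine functions. The proof is a standard character sum. A similar expansion appears in the study of classical processes without causal order [1].

**Lemma 8.** *Let $\varphi=\forall f_1\cdots\forall f_n\exists\vec x\,\theta\in\Pi_1^{\mathsf{us}}$ have an affine matrix and only existential arguments. Suppose that the set $A$ of models of $\theta$ is nonempty. Then $\varphi$ is false if and only if there are a nonempty $I\subseteq\{1,\dots,n\}$ and linear forms $\lambda_i$ such that*
$$\bigoplus_{i\in I}\big(y_i\oplus\lambda_i(\vec x_i)\big)\tag{1}$$
*is constant on $A$.*

*Proof.* Suppose that (1) has the constant value $c$. For $i\in I$, interpret $f_i$ by $\lambda_i$, and add $c\oplus1$ to one of these functions. A model agreeing with them would give (1) the value $c\oplus1$. So there is no such model, and $\varphi$ is false.

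Now suppose that no expression (1) is constant on $A$, and let $\vec F$ be arbitrary. The number of models agreeing with $\vec F$ is
$$\sum_{(\vec x,\vec y)\in A}\ \prod_{i=1}^n\frac{1+(-1)^{y_i\oplus F_i(\vec x_i)}}2=2^{-n}\sum_{I}\ \sum_{(\vec x,\vec y)\in A}\ \prod_{i\in I}(-1)^{y_i}(-1)^{F_i(\vec x_i)} .$$
Each $(-1)^{F_i}$ is a real linear combination of functions $(-1)^\lambda$ with $\lambda$ linear. For $I\ne\emptyset$, the inner sum is therefore a linear combination of sums $\sum_A(-1)^\ell$ with $\ell$ of the form (1). These sums vanish, since a linear form that is not constant on an affine space is balanced on it. Thus the number of agreeing models is $2^{-n}|A|>0$. ∎

Gaussian elimination decides whether $A$ is empty and whether a guessed expression (1) is constant on $A$.

**Corollary 9.** *Truth of $\Pi_1^{\mathsf{us}}$-formulae with an affine matrix is in coNP.*

## 5 Lower bounds

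### 5.1 The Horn cases with uniqueness

For $\Pi_1$ without uniqueness, Hannula et al. [11] force a universal function to be *nand* by making the matrix satisfiable under every other interpretation. We borrow this idea to force negation. Their test applies one function to several argument tuples, which uniqueness forbids. Instead, we arrange many unary functions in a cycle and test them together.

Let $m\ge3$ and take indices modulo $m$. Let $h_0,\dots,h_{m-1}$ be unary function variables, and write $\bar x_i$ for the term $h_i(x_i)$. Let $\gamma$ consist of the Horn clauses
$$\Big(\bigwedge_{k\ne i}\bar x_k\Big)\to x_{i+1}\qquad\text{for all }i,\tag{2}$$
$$(x_i\wedge x_j)\to\bar x_j\qquad\text{for all }i,j\text{ with }i\notin\{j,j+1\}.\tag{3}$$

**Lemma 10.** *If every $h_i$ is negation, then no assignment to $\vec x$ satisfies $\gamma$. Otherwise, $\gamma$ is satisfied by an assignment that makes all $x_i$ and all $\bar x_i$ true, or by one that makes at most two of the $x_i$ true.*

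*Proof.* Let every $h_i$ be negation. If at most one proposition is true, choose $i$ with $x_k=0$ for all $k\neq i$. Then (2) fails for this $i$. If two distinct propositions $x_i$ and $x_j$ are true, then, since $m\ge3$, we can name them so that $i\ne j+1$. Then (3) fails.

Now suppose that some $h_i$ is not negation. There are three cases.

- *All $h_i(1)$ equal $1$.* Make all $x_i$ true. Then all terms are true, and $\gamma$ holds.
- *The values $h_i(1)$ are not all equal.* Choose $l$ with $h_l(1)=0$ and $h_{l+1}(1)=1$, and make exactly $x_l$ and $x_{l+1}$ true. As $\bar x_l=0$, clause (2) has a false premise for $i\neq l$. For $i=l$ it has a true conclusion. The only clause (3) with a true premise has $i=l$ and $j=l+1$, and its conclusion is true.
- *All $h_i(1)$ equal $0$.* Then $h_l(0)=0$ for some $l$. Make exactly $x_{l+1}$ true. Again $\bar x_l=0$, so (2) holds as before. All premises in (3) are false. ∎

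**Lemma 11.** *From $\varphi\in\Pi_1^{\mathsf{us}}$ one can compute in logspace a formula $\varphi'\in\Pi_1^{\mathsf{ush}}$ with the same truth value, all of whose clauses have the form $(t_1\wedge t_2)\to t_3$. If all arities in $\varphi$ are at most $r$, then all arities in $\varphi'$ are at most $r+1$.*

*Proof.* Bring $\varphi$ into standard form, introduce an existential copy of each $y_j$, and apply the usual CNF translation with auxiliary propositions. We obtain
$$\forall f_1\cdots\forall f_n\,\exists x_3\cdots\exists x_{m-1}\;\theta,$$
where $\theta$ is a CNF and each $y_j$ occurs only in the two clauses of an equivalence $x_i\leftrightarrow y_j$.

Add existential propositions $p,x_0,x_1,x_2$ and universal unary functions $h_0,\dots,h_{m-1}$. Replace each $f_j$ by a universal function $f_j'$ with the additional argument $p$. From now on, $y_j$ stands for $f'_j(p,\vec x_j)$.

Obtain $\theta^+$ from $\theta$ in two steps. First, replace every positive literal $x_i$ by $\neg\bar x_i$. Then add the literal $\bar x_0$ to every clause that has no positive literal left. Each clause of $\theta^+$ has exactly one positive literal. If all $h_i$ are negation and $x_0=1$, then $\theta^+$ and $\theta$ have the same value.

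The matrix of $\varphi'$ is the conjunction of
$$\bar x_k\to p\qquad(k=0,1,2),\tag{4}$$
$$(p\wedge y_1\wedge\dots\wedge y_n)\to\gamma,\tag{5}$$
$$(x_0\wedge x_1\wedge x_2)\to\theta^+.\tag{6}$$
Distribute the premises over the clauses of $\gamma$ and $\theta^+$. Every resulting clause is an implication from a nonempty conjunction of terms to a term. With further existential propositions, it can be split into clauses $(t_1\wedge t_2)\to t_3$, where $t_1=t_2$ is allowed. The result is simple and unique. We verify correctness for (4)–(6).

*Suppose that $\varphi$ is false*, as witnessed by $\vec F$. Let all $h_i$ be negation, and put $F'_j(0,a)=F_j(a)$ and $F'_j(1,a)=1$. Assume that some assignment satisfies (4)–(6). If $p=1$, then (5) yields $\gamma$, contrary to Lemma 10. Hence $p=0$, and (4) yields $x_0=x_1=x_2=1$. By (6), the assignment satisfies $\theta$ under $\vec F$, a contradiction. So $\varphi'$ is false.

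*Suppose that $\varphi$ is true*, and fix any interpretation of the $f_j'$ and $h_i$. If all $h_i$ are negation, set $p=0$ and $x_0=x_1=x_2=1$. Choose the other propositions so that $\theta$ holds for the functions $f_j'(0,\cdot)$. This satisfies (4)–(6).

Otherwise, set $p=1$ and take the assignment from Lemma 10. Then (4) and (5) hold. If at most two of the $x_i$ are true, then (6) holds as well. It remains to treat the case where all $x_i$ and $\bar x_i$ are true.

- If all $y_j$ are true, then every term is true, and so (6) holds.
- If some $y_j$ is false, change $x_0$ to $0$. This leaves $y_j$ false, since $x_0$ is not an argument of $f_j'$. Now (5) and (6) have false premises, and (4) still holds.

So $\varphi'$ is true. ∎

**Theorem 12.** *The truth problems of $\Pi_1^{\mathsf{ush}}$, $\Pi_1^{\mathsf{uh}}$ and $\Pi_2^{\mathsf{ush}}$ are coNEXP-complete.*

*Proof.* Membership is Theorem 1(1). Hardness of $\Pi_1^{\mathsf{ush}}$ follows from Theorem 1(2) and Lemma 11. This class is contained in $\Pi_1^{\mathsf{uh}}$. After adding a dummy universal proposition at the end of the prefix, it is also contained in $\Pi_2^{\mathsf{ush}}$, since propositions are function variables of arity zero. ∎

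**Corollary 13.** *For every fixed $r\ge1$, truth of $\Pi_1^{\mathsf{ush}}$-formulae with all arities at most $r$ is $\Pi_2^{\mathrm P}$-complete.*

*Proof.* The truth tables have constant size, which gives membership. For hardness, apply Lemma 11 to ordinary quantified Boolean formulae with prefix $\forall^*\exists^*$, whose truth problem is $\Pi_2^{\mathrm P}$-complete [17]. ∎

### 5.2 The Horn case with three functions

The preceding reduction uses one new function for each proposition. A different construction shows that the bound of two functions in Theorem 6 is optimal.

**Theorem 14.** *Truth of $\Pi_1^{\mathsf{ush}}$-formulae is coNEXP-complete even if there are only three universal variables and their argument tuples are pairwise disjoint.*

For the rest of this subsection, fix a formula $\varphi=\forall g_1\cdots\forall g_m\exists z_1\cdots\exists z_n\,\theta$ in standard form, with an arbitrary matrix. We first express its falsity as a succinct version of the problem of finding a path without forbidden pairs [8]. We then encode this problem in a meet-closed relation with three positions, indexed modulo $3$.

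**The graph.** Let $L$ be the least power of two with $L\ge m+3$. A *vertex* is a triple
$$(\alpha,j,w)\in\{0,1\}^n\times\{0,\dots,L-1\}\times\{0,1\}^m,$$
which we identify with a bit string of length $N=n+\log_2L+m$. Let $v_0$ be the all-zero vertex.

We read $(\alpha,j)$ as a counter with value $\alpha L+j$. For $e\in\{0,1\}$, the map $\sigma_e$ overwrites $w_{j+1}$ by $e$ if $j<m$, and in all cases it increments the counter modulo $2^nL$. Since $L\ge4$,
$$\sigma_1(\sigma_0(v))\ne v\quad\text{for every vertex }v.\tag{7}$$

A vertex is *final* if $j\ge L-2$. Two vertices $(\alpha,j,w)$ and $(\alpha',j',w')$, possibly equal, *clash* if both are final and one of the following holds:

- $(\alpha,w)$ or $(\alpha',w')$ is a model of $\theta$;
- for some $k$, the assignments $\alpha$ and $\alpha'$ coincide on the arguments of $g_k$, but $w_k\ne w'_k$.

This relation is symmetric.

**Lemma 15.**

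1. *If $\varphi$ is false, then there is a set $W\ni v_0$ without clashes such that every $v\in W$ has $\sigma_0(v)\in W$ or $\sigma_1(v)\in W$.*
2. *Let $W_0,W_1,W_2$ be sets of vertices with $v_0\in W_0$. Suppose that, for each $i$, every $v\in W_i$ has $\sigma_0(v)\in W_{i+1}$ or $\sigma_1(v)\in W_{i+2}$, and no vertex of $W_i$ clashes with a vertex of $W_{i+1}$. Then $\varphi$ is false.*

*Proof.* (1) Let $\vec G$ witness that $\varphi$ is false. Start at $v_0$. At a vertex $(\alpha,j,w)$ with $j<m$, apply $\sigma_e$, where $e$ is the value of $G_{j+1}$ under $\alpha$. At all other vertices apply $\sigma_0$. Let $W$ be the set of vertices visited. In each final vertex $(\alpha,j,w)\in W$, the string $w$ lists the values of $\vec G$ under $\alpha$. So there is no clash.

(2) There is an infinite walk $v_0,v_1,\dots$ along $\sigma_0$ and $\sigma_1$ with labels $i_t$ such that $v_t\in W_{i_t}$ and $i_{t+1}\neq i_t$. For each $\alpha$, its first $2^nL$ vertices include two consecutive final vertices $(\alpha,L-2,w_\alpha)$ and $(\alpha,L-1,w_\alpha)$. These have different labels.

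Given $\alpha$ and $\alpha'$, possibly equal, we can therefore pick one such vertex for each so that the two labels differ. Any two distinct residues modulo $3$ are consecutive, so the picked vertices do not clash. Hence the $k$th bit of $w_\alpha$ depends only on the values that $\alpha$ gives to the arguments of $g_k$, and no $(\alpha,w_\alpha)$ is a model of $\theta$. These bits define functions witnessing that $\varphi$ is false. ∎

**The encoding.** We use the standard dual-rail representation. A *word* is an element of $\{0,1\}^{2N}$, and $\mathbf 0$ and $\mathbf 1$ are the constant words. The *code* of a vertex $v$ is $\langle v\rangle=(v,\neg v)$. A *subcode* is a word that is less than or equal to some code. The word $\mathbf 1$ is not a subcode. Since distinct codes are incomparable, a meet of subcodes can be a code only if all of them equal that code.

The following routine lemma is proved in Appendix A. The meet of the empty set is the all-one tuple.

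**Lemma 16.**

1. *From $\varphi$ one can compute in logspace Horn definitions of a ternary relation $\mathrm{Step}$ and a binary relation $\mathrm{Clash}$, both on subcodes, such that*
$$(\langle v\rangle,q,r)\in\mathrm{Step}\iff q=\langle\sigma_0(v)\rangle\text{ and }r=\langle\sigma_1(v)\rangle,$$
$$(\langle v\rangle,\langle v'\rangle)\in\mathrm{Clash}\iff v\text{ and }v'\text{ clash}.$$
2. *From Horn definitions of relations $Q_1,\dots,Q_k$ of equal arity, one can compute in logspace a Horn definition of the set of all meets of subsets of $Q_1\cup\dots\cup Q_k$.*

An input of one of our three functions consists of a four-bit *tag* and a word. For a bit $e$ and a word $p$, define
$$B_e(p)=(1,e,0,0,p),\qquad C_e(p)=(0,0,1,e,p).$$
We call these *$B$-inputs* and *$C$-inputs*. We also need four fixed inputs:
$$\top=(1,1,1,1,\mathbf 1),\qquad\bot=(0,0,0,0,\mathbf 0),\qquad S=B_1(\mathbf 1),\qquad D=(1,0,1,1,\mathbf 1).$$

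Write $[X,Y,Z;\,b,b',b'']_i$ for the tuple with inputs $X,Y,Z$ and values $b,b',b''$ at positions $i,i+1,i+2$, in this order. The *generators of index $i$* are the following tuples, where $e$ and $e'$ range over all bits.
$$\begin{array}{lll}
\text{(G1)}&[X,\,S,\,D;\ 0,1,1]_i&X\in\{\top,S\},\\[2pt]
\text{(G2)}&[X,\,\bot,\,\bot;\ 0,e,e']_i&X\in\{D,\,C_1(\langle v_0\rangle)\},\\[2pt]
\text{(G3)}&[S,\,B_e(p),\,C_{e'}(p);\ 0,e',e]_i&p\text{ any word},\\[2pt]
\text{(G4)}&[C_0(p),\,C_1(q),\,C_1(r);\ 0,0,0]_i&(p,q,r)\in\mathrm{Step},\\[2pt]
\text{(G5)}&[C_0(p),\,C_0(q),\,C_e(\mathbf 0);\ 0,0,0]_i\quad&(p,q)\in\mathrm{Clash}.
\end{array}$$
Let $R$ be the set of all meets of sets of generators, of any indices. It includes the empty meet $(\top,\top,\top;1,1,1)$.

Types (G1)–(G3) force avoiding functions to take opposite values at $C_0(p)$ and $C_1(p)$. Types (G4) and (G5) then express the conditions of Lemma 15(2). The tags ensure that the additional tuples created by meets can also be avoided.

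**Lemma 17.** *If $R$ is avoidable, then $\varphi$ is false.*

*Proof.* Let $(F_0,F_1,F_2)$ avoid $R$. Since $e$ and $e'$ are arbitrary in (G2), we have
$$F_i(D)=F_i(C_1(\langle v_0\rangle))=1\quad\text{for all }i.$$
By (G1), it follows that $F_{i+1}(S)=0$ whenever $F_i(\top)=0$ or $F_i(S)=0$. The empty meet shows that $F_i(\top)=0$ for some $i$. Hence $F_i(S)=0$ for all $i$.

Suppose that $F_i(C_0(p))=F_i(C_1(p))=e$, and put $e'=F_{i+2}(B_e(p))$. Then the generator (G3) of index $i+1$ with these parameters agrees with $\vec F$. So $F_i(C_0(p))\neq F_i(C_1(p))$ for all $i$ and $p$. Define
$$W_i=\{v:F_i(C_0(\langle v\rangle))=0\}=\{v:F_i(C_1(\langle v\rangle))=1\}.$$

We have $v_0\in W_0$. By (G4), every $v\in W_i$ has $\sigma_0(v)\in W_{i+1}$ or $\sigma_1(v)\in W_{i+2}$. Finally, choose $e$ with $F_{i+2}(C_e(\mathbf 0))=0$. Then (G5) shows that no vertex of $W_i$ clashes with one of $W_{i+1}$. Lemma 15(2) applies. ∎

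**Lemma 18.** *If $\varphi$ is false, then $R$ is avoidable.*

*Proof.* Take $W$ from Lemma 15(1). Let $\chi(p)=1$ if $p=\mathbf 1$ or $p$ is the code of a vertex in $W$, and let $\chi(p)=0$ otherwise. Define
$$F(\top)=0,\qquad F(B_e(p))=e\oplus\chi(p),\qquad F(C_e(p))=1\oplus e\oplus\chi(p),$$
and let $F$ be $1$ on all other inputs. Call an input *blank* if its tag is $0000$. Then $F(S)=0$, and
$$F\text{ is }1\text{ on }D,\text{ on }D\wedge S=B_0(\mathbf 1),\text{ on }C_1(\langle v_0\rangle),\text{ and on all blank inputs}.\tag{8}$$

Suppose that the meet $M$ of a set $\mathcal G$ of generators agrees with $(F,F,F)$. Since $F(\top)=0$, the set $\mathcal G$ is nonempty. If it contains a generator of index $i$, then $M$ has value $0$ at position $i$. Moreover, the meet of a $B$-input and a $C$-input is blank. So (8) implies:

$(*)$ At a position where $M$ has value $0$, the members of $\mathcal G$ cannot supply both a $B$-input and a $C$-input.

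Recall that $S$ is a $B$-input. We distinguish four cases.

*Case 1: $\mathcal G$ contains a generator (G2), say of index $i$.* The inputs of $M$ at positions $i+1$ and $i+2$ are blank, so both values there are $1$. Hence all members of $\mathcal G$ have index $i$ and are of type (G1), (G2) or (G3).

The input of $M$ at position $i$ is thus a meet of elements of $\{\top,S,D,C_1(\langle v_0\rangle)\}$ that involves one of the last two. Every such meet is listed in (8). But the value at position $i$ is $0$, a contradiction.

*Case 2: $\mathcal G$ contains no generator (G2), but one of type (G4) or (G5).* Then all values of $M$ are $0$, and a $C$-input is supplied at every position. By $(*)$, all members of $\mathcal G$ are of type (G4) or (G5). In particular, all their words are subcodes.

Consider a position where some member has an input $C_0(p)$. There $M$ has an input $C_0(p')$ with $p'$ a subcode, and agreement gives $\chi(p')=1$. So $p'$ is the code of a vertex in $W$, and *every* member of $\mathcal G$ has the word $p'$ at this position.

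A member of type (G5) would now give a clash in $W$. Therefore all members have the form
$$[C_0(\langle v\rangle),\,C_1(\langle\sigma_0(v)\rangle),\,C_1(\langle\sigma_1(v)\rangle);\ 0,0,0]_i\qquad\text{with }v\in W.$$
Suppose that two of them have indices $i$ and $i+1$, with vertices $v$ and $v'$. Comparing words at position $i+1$ gives $v'=\sigma_0(v)$. Comparing them at position $i$ gives $v=\sigma_1(v')$. This contradicts (7).

So all members have the same index, and hence the same vertex $v$. Agreement now says that neither $\sigma_0(v)$ nor $\sigma_1(v)$ lies in $W$, contrary to the choice of $W$.

*Case 3: all members of $\mathcal G$ are of type (G1).* If they all have the same index $i$, then $M$ has input $S$ and value $1$ at position $i+1$, although $F(S)=0$. Otherwise, two indices $i$ and $i+1$ occur. Then $M$ has value $0$ at position $i$, and its input there is $D$ or $D\wedge S$. This contradicts (8).

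*Case 4: all members are of type (G1) or (G3), and one is of type (G3).* Two generators (G3) with indices $j$ and $j+1$ would violate $(*)$ at position $j$. So all members of type (G3) have the same index $i$, and their meet is again a generator
$$[S,\,B_e(p),\,C_{e'}(p);\ 0,e',e]_i .\tag{9}$$
We examine the possible members of type (G1).

- A member of index $i$ lies above (9) and has no effect on the meet.
- A member of index $i+1$ would make the input of $M$ at position $i$ equal to $D\wedge S$. This contradicts (8).
- A member of index $i+2$ equals $[S,D,X;\,1,1,0]_i$. By $(*)$ at position $i+2$, we have $X=\top$. Its meet with (9) is (9) with $e$ replaced by $0$.

Thus $M$ itself has the form (9). Agreement gives $e'=e\oplus\chi(p)$ and $e=1\oplus e'\oplus\chi(p)$, which is impossible. ∎

*Proof of Theorem 14.* Split the generators into families by index, by type and, for (G1) and (G2), by the choice of $X$. Each of the resulting 21 families has a Horn definition built from unit clauses, equivalences and the formulae of Lemma 16(1). Lemma 16(2) then gives a Horn definition $\eta(\vec x_0,\vec x_1,\vec x_2,y_0,y_1,y_2,\vec u)$ of $R$, where $\vec u$ lists the auxiliary propositions. The formula
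$$\forall f_0\forall f_1\forall f_2\,\exists\vec x_0\exists\vec x_1\exists\vec x_2\exists\vec u\ \ \eta\big(\vec x_0,\vec x_1,\vec x_2,f_0(\vec x_0),f_1(\vec x_1),f_2(\vec x_2),\vec u\big)$$
has the required form and is computable in logspace. By Lemmas 17 and 18, it is false exactly if $\varphi$ is false. Parts (1) and (2) of Theorem 1 complete the proof. ∎

### 5.3 Arbitrary constraint languages

A *constraint language* $\Gamma$ is a finite set of Boolean relations. Let $\Pi_1^{\mathsf{us}}(\Gamma)$ consist of the $\Pi_1^{\mathsf{us}}$-formulae whose matrix is a conjunction of constraints $Q(t_1,\dots,t_k)$, with $Q\in\Gamma$ and terms $t_i$. We do not assume that constants are available.

We call $\Gamma$ Krom, $\mathrm{IHS}^-$, $\mathrm{IHS}^+$ or affine if all its relations can be defined by quantifier-free formulae of that kind. One lower bound is still missing.

**Lemma 19.** *Truth of $\Pi_1^{\mathsf{us}}$-formulae whose matrix consists of equations $t_1\oplus t_2\oplus t_3=0$ is coNP-hard.*

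*Proof.* Let $\psi=K_1\wedge\dots\wedge K_k$ be a propositional CNF with at least one variable and one clause. Introduce existential propositions $c_j$ for its clauses, $z_v$ for its variables, and $w_\ell$ for all literals over these variables.

For each literal $\ell$, take a universal function $f_\ell$ whose arguments are the $c_j$ with $\ell\in K_j$. Take one more universal function $f_*$ whose arguments are all the $w_\ell$. The matrix consists of the equations
$$y_\ell=z_v\oplus w_\ell\quad(\ell\in\{v,\neg v\}),\qquad\qquad y_*=\bigoplus_jc_j\oplus\bigoplus_vz_v .$$
Its models are freely parametrized by the existential propositions. By Lemma 8, the formula is false exactly if all these propositions cancel in some expression (1), after the equations are substituted.

Suppose that they cancel. Then $*\in I$, since otherwise $w_\ell$ survives for every $\ell\in I$. As $z_v$ cancels, $I$ contains exactly one of $v$ and $\neg v$. As $c_j$ cancels, $I$ contains a literal of $K_j$. So $\psi$ is satisfiable.

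Conversely, given a satisfying assignment of $\psi$, let $I$ consist of $*$ and the true literals. Let $\lambda_*$ be the sum of the $w_\ell$ over the true literals. Put each $c_j$ into $\lambda_\ell$ for exactly one true literal $\ell$ of $K_j$. Then everything cancels.

Finally, the long equation can be split into ternary ones by introducing existential propositions for its partial sums. ∎

To see that no further cases arise, we use the usual algebraic method. Let $\mathrm{Pol}(\Gamma)$ be the set of Boolean operations that preserve every relation of $\Gamma$ when applied componentwise. We need four classes of operations:

- $\mathsf E$, the conjunctions of variables and the constants;
- $\mathsf V$, the disjunctions of variables and the constants;
- $\mathsf N$, the operations depending on at most one variable;
- $\mathsf L$, the affine operations.

**Theorem 20** ([6, 15] for part 1; [2, 9] for part 2)**.**

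1. *Suppose that $\Gamma$ is neither Krom, $\mathrm{IHS}^-$ nor $\mathrm{IHS}^+$. If $\Gamma$ is affine, then $\mathrm{Pol}(\Gamma)\subseteq\mathsf L$. Otherwise, $\mathrm{Pol}(\Gamma)$ is contained in $\mathsf E$, $\mathsf V$ or $\mathsf N$.*
2. *Every nonempty relation preserved by $\mathrm{Pol}(\Gamma)$ can be defined from $\Gamma$ using conjunction, existential quantification and equality.*

Part 1 is read off Post's lattice. The three excluded kinds of language are those preserved by majority, by $x\wedge(y\vee z)$, and by $x\vee(y\wedge z)$, respectively. A clone containing none of these operations lies in $\mathsf E$, $\mathsf V$ or $\mathsf L$. The affine languages are those preserved by $x\oplus y\oplus z$, and a subclone of $\mathsf L$ without this operation lies in $\mathsf N$.

**Theorem 21.** *Let $\Gamma$ be a constraint language.*

1. *If $\Gamma$ is Krom, $\mathrm{IHS}^-$ or $\mathrm{IHS}^+$, then truth of $\Pi_1^{\mathsf{us}}(\Gamma)$ is in NL.*
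2. *Otherwise, if $\Gamma$ is affine, it is coNP-complete.*
3. *In all remaining cases it is coNEXP-complete.*

*Proof.* The upper bounds are given by Theorem 1, Theorem 7 and Corollary 9. For the lower bounds, consider the relations
$$\begin{aligned}
Q_{\mathsf E}&=\{(p,q,r):(p\wedge q)\to r\},&
Q_{\mathsf V}&=\{(\neg p,\neg q,\neg r):(p,q,r)\in Q_{\mathsf E}\},\\
Q_{\mathsf N}&=(\{0\}\times Q_{\mathsf E})\cup(\{1\}\times Q_{\mathsf V}),\quad&
Q_{\mathsf L}&=\{(z,p,q,r):p\oplus q\oplus r=z\}.
\end{aligned}$$
Each is preserved by the class in its subscript.

The language $\{Q_{\mathsf E}\}$ is coNEXP-hard by Theorem 1(2) and Lemma 11, and $\{Q_{\mathsf V}\}$ is coNEXP-hard by duality. For $\{Q_{\mathsf N}\}$, add one universal proposition $z$ and replace every constraint $Q_{\mathsf E}(t_1,t_2,t_3)$ by $Q_{\mathsf N}(z,t_1,t_2,t_3)$. The choices $z=0$ and $z=1$ give the original formula and its dual, so the truth value is unchanged. The same substitution, applied to the equations of Lemma 19, shows that $\{Q_{\mathsf L}\}$ is coNP-hard.

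By Theorem 20, $\Gamma$ defines $Q_{\mathsf L}$ in case 2, and one of the other three relations in case 3. None of the four relations has two coordinates that are always equal. So no chain of equalities in the definition connects two distinct free variables, and all equalities can be removed by identifying variables.

Replace each constraint by this definition, with fresh auxiliary propositions added to the existential block. The arguments of the functions are untouched, so simpleness and uniqueness are preserved. This is a logspace reduction to $\Pi_1^{\mathsf{us}}(\Gamma)$. ∎

## 6 Summary

The three Horn fragments left open by Hannula, Kontinen, Lück and Virtema are coNEXP-complete, so every entry of their classification is now determined. In particular, reversing the quantifiers of Horn DQBF raises its complexity from P to coNEXP. The reason is that Horn clauses can force universal functions to compute negation, even when each function has a single argument tuple.

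We also located the boundary of this hardness for simple unique $\Pi_1$. With a Horn matrix, two functions give a P-complete problem and three give a coNEXP-complete one. Any fixed positive bound on the arity gives $\Pi_2^{\mathrm P}$-completeness. Among finite constraint languages, the Krom and implicative hitting set languages are in NL, the remaining affine languages are coNP-complete, and all others are coNEXP-complete.

We have not refined the first case of the trichotomy below NL, nor extended the trichotomy to longer quantifier prefixes.

## A Proof of Lemma 16

(1) From $\varphi$ we can construct in logspace two circuits with binary gates. One computes $v\mapsto(\sigma_0(v),\sigma_1(v))$, and the other tests whether two vertices clash.

For each input or gate $g$, take propositions $g^0,g^1$ and the clause $\neg g^0\vee\neg g^1$. For each gate $g=h\circ k$, add the four clauses
$$(h^a\wedge k^b)\to g^{a\circ b}\qquad(a,b\in\{0,1\}).$$
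A block $g_1,\dots,g_N$ of inputs or outputs carries the word $(g_1^1,\dots,g_N^1,g_1^0,\dots,g_N^0)$. By the negative clauses, this word is a subcode in every model.

Suppose that the input words are codes. By induction along the circuit, there is then exactly one model, and in it $g^a$ is true precisely if $g$ evaluates to $a$.

Let $\mathrm{Step}$ be the projection of the first formula onto its input word and its two output words. To the second formula, add the unit clause $g^1$ for its output gate $g$, and let $\mathrm{Clash}$ be the projection onto its two input words. Both relations have the stated properties.

(2) Let $\eta_1,\dots,\eta_k$ be the given definitions, written over disjoint sets of propositions, where $\eta_j$ defines $Q_j$ on the tuple $\vec t_j$. For each $j$, take a new proposition $o_j$. Add $o_j$ to every clause of $\eta_j$ without a positive literal, and add $o_j\to t$ for every proposition $t$ of $\eta_j$.

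The models with $o_j=0$ are those of $\eta_j$. The only model with $o_j=1$ is the all-one assignment. So the new Horn formula defines $Q_j\cup\{\vec 1\}$.

Take the conjunction of these formulae and a new tuple $\vec t$. Express $\vec t=\vec t_1\wedge\dots\wedge\vec t_k$ in each coordinate $l$ by the Horn clauses
$$t_l\to t_{j,l}\quad(1\le j\le k),\qquad\qquad(t_{1,l}\wedge\dots\wedge t_{k,l})\to t_l .$$
The projection onto $\vec t$ consists of the meets of one element from each $Q_j\cup\{\vec1\}$. Since each $Q_j$ is closed under meets, these are exactly the meets of subsets of $Q_1\cup\dots\cup Q_k$. All steps can be carried out in logspace. ∎
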